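\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\title{Stability conditions on surfaces with infinite fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\renewcommand{\P}{\mathcal P}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ch}{\operatorname{ch}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\begin{abstract}
We determine the homotopy type of the principal component of the space of stability conditions for a large class of projective surfaces with infinite algebraic fundamental group. If the surface contains no smooth rational curve, this component consists of geometric stability conditions and is contractible. If the smooth rational curves form disjoint $(-1)$-curves and ADE configurations, it is homotopy equivalent to a product of spaces attached to Kleinian singularities. In particular it is contractible for every compact quotient of the ball or the bidisc, and for every blow-up of such a surface in distinct points.
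\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective surface, and let $\Stab(X)$ be the space of numerical stability conditions \cite{Br1} on $\D(X)=\D^b\Coh(X)$ satisfying the support property. A stability condition is \emph{geometric} if all skyscraper sheaves $\OO_x$ are stable of the same phase. The geometric stability conditions form a contractible open subset \cite{De,Re}, and the connected component $\Stab^\dagger(X)$ containing them is called the principal component. It is an open problem whether $\Stab^\dagger(X)$ is always contractible. We solve it for surfaces which have \'etale covers of arbitrarily large degree and few rational curves.

\subsection{}
The problem has a positive answer for K3 surfaces of Picard rank one \cite{BB} and for $\mathbb P^2$ \cite{Li}. In higher dimensions stability manifolds can be disconnected \cite{No} and can have non-contractible components \cite{MW}.

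The results closest to ours rest on the Albanese map. L.~Fu, C.~Li and X.~Zhao \cite{FLZ} showed that all stability conditions are geometric when this map is finite. H.~Dell \cite{De}, and Dell, E.~Heng and A.~Licata \cite{DHL}, deduced the same for the principal component of a free quotient of such a surface. Recently U.~Dutta and N.~Vilches \cite{DV} proved that $\Stab(X)$ is contractible for smooth fibrations, and for genus one fibrations with integral fibres, over curves of positive genus.

Each of these surfaces has an irregular finite \'etale cover. We assume only that the algebraic fundamental group $\pi_1^{\mathrm{alg}}(X)$, the profinite completion of $\pi_1(X)$, is infinite.

\begin{thm}\label{first}
Suppose that $\pi_1^{\mathrm{alg}}(X)$ is infinite and that $X$ contains no smooth rational curve. Then every point of $\Stab^\dagger(X)$ is geometric, and $\Stab^\dagger(X)$ is contractible.
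\end{thm}

Singular rational curves are allowed. Smooth ones must be excluded if the first conclusion is to hold, since both negative smooth rational curves \cite{To,TX} and rulings \cite{DV} produce walls of the geometric chamber.

\subsection{}
To describe what lies beyond such walls, write $\D_F\subset\D(X)$ for the subcategory of objects supported on a closed subset $F$. If $F$ is an ADE configuration of $(-2)$-curves, then $\D_F$ is the category attached to the corresponding Kleinian singularity. T.~Bridgeland \cite{Br3} described a distinguished component $\Stab_0(\D_F)$ of its space of stability conditions.

\begin{thm}\label{second}
Suppose that $\pi_1^{\mathrm{alg}}(X)$ is infinite, and that the smooth rational curves on $X$ form disjoint configurations $F_1,\dots,F_m$, each of which is either a single $(-1)$-curve or an ADE configuration of $(-2)$-curves. Then $\OO_x$ is stable throughout $\Stab^\dagger(X)$ for all $x\notin\bigcup F_j$, and there is a homotopy equivalence
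\[
\Stab^\dagger(X)\simeq\prod_{F_j\text{ of type ADE}}\Stab_0(\D_{F_j}).
\]
The space $\Stab^\dagger(X)$ is aspherical. It is contractible if no $F_j$ has type $D$ or $E$.
\end{thm}

\begin{cor}\label{third}
Let $X_0$ be a smooth compact quotient of the ball or the bidisc by a group acting freely, or more generally a smooth projective surface with no rational curves and with $\pi_1^{\mathrm{alg}}(X_0)$ infinite. Let $X$ be the blow-up of $X_0$ in a finite, possibly empty, set of distinct points. Then $\Stab^\dagger(X)$ is contractible.
\end{cor}

This covers all fake projective planes and the blow-ups of abelian surfaces in distinct points. It also covers irreducible quotients of the bidisc, which have no irregular finite \'etale cover.

\subsection{}
The main step is a mass estimate on covers (Proposition \ref{key}). Under pullback to a cover of degree $N$, a stable object with full support splits into a bounded number of pieces, so the mass of each piece grows with $N$. The mass of a skyscraper sheaf does not grow. Hence no such object can destabilise a point. This replaces the invariance under $\operatorname{Pic}^0(X)$ used in \cite{FLZ}.

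The passage to covers uses \cite{Po,MMS}, as in \cite{De,DHL}. Stability conditions on walls coming from rational curves have been constructed in \cite{To,TX,Ch,Vi}, and gluing on blown-up surfaces is studied in \cite{Ka}. We need to know all the stability conditions on these walls, and find them in Proposition \ref{fibre}.

We do not settle the problem for all surfaces. Finite fundamental groups and other configurations of rational curves are not treated, and in types $D$ and $E$ we reduce contractibility to the simple connectedness of $\Stab_0(\D_F)$. We make no claim that $\Stab(X)$ is connected.

\section{Background}

\subsection{}
We write $\sigma=(Z,\P)$ for a stability condition, $\phi^\pm(E)$ for the extreme phases of an object, and $m_\sigma(E)$ for its mass. The \emph{stable factors} of $E$ are the Jordan--H\"older factors of its Harder--Narasimhan factors. Fix a norm on $K_{\mathrm{num}}(X)\otimes\R$. A \emph{support constant} for $\sigma$ is a number $c$ with $\|E\|\le c|Z(E)|$ for all semistable $E$. We use the following facts.

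\begin{itemize}
\item[(S1)] If a linear form $\ell$ satisfies $|\ell(E)|\le|Z(E)|/10$ on semistable objects, then the segment from $Z$ to $Z+\ell$ lifts to a path starting at $\sigma$, along which the support constant at most doubles. Two stability conditions with the same charge, whose slicings are at distance less than one, are equal. See \cite[Lemma 6.4, Theorem 7.1]{Br1}.
\item[(S2)] Semistability of an object is a closed condition and stability is open. Simultaneous stability of any set of skyscraper sheaves is open. See \cite[Section 9]{Br2}.
\item[(S3)] If $\Im(e^{-i\pi\phi}Z)$ is constant along a path, then so is $\P(\phi)$.
\end{itemize}

To check (S3), take nearby points $\sigma,\sigma'$ of the path and $E\in\P(\phi)$. Let $A\to E\to A'$ be the triangle with $A\in\P'(>\phi)$ and $A'\in\P'(\le\phi)$. Being an extension of $E$ by $A'[-1]$, the object $A$ lies in $\P((\phi-1,\phi])$. So $\Im(e^{-i\pi\phi}Z(A))\le0$, which forces $A=0$. The dual argument then gives $E\in\P'(\phi)$.

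We also use that if $\Hom^k(E,\OO_x)=0$ for all $k\notin[0,d]$, then near $x$ the object $E$ is a complex of vector bundles in degrees $[-d,0]$. Its cohomology sheaf in degree $-d$ is then torsion-free near $x$, and so vanishes there if the support of $E$ is not $X$.

\subsection{}
Call a geometric stability condition \emph{normalised} if $\OO_x$ has phase one and charge $-1$. Its charge has the form
\[
Z=-\ch_2+B\cdot c_1+\alpha\rk+i(H\cdot c_1-\beta\rk),
\]
with $H,B\in\operatorname{NS}(X)_\R$ and $\alpha,\beta\in\R$. By \cite{De}, the charge identifies the normalised geometric stability conditions with an open set of the form
\begin{equation}\label{geo}
\{H\text{ ample},\ \alpha>\Phi(H,B,\beta)\},\qquad
\Phi\le\Phi_0:=\frac12\Big(\frac{(\beta-H\cdot B)^2}{H^2}-B^2\Big).
\end{equation}
The heart is the tilt of $\Coh(X)$ at $H$-slope $\beta$. The stable objects of phase one are skyscrapers and shifts of slope-stable bundles.

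Put $\Delta=c_1^2-2\rk\cdot\ch_2$. When $H^2>0$ and $\alpha>\Phi_0$, this form is negative definite on $\ker Z$. For rational $H$ and $\beta$, an object of the heart which is semistable for all $\alpha\gg0$ is either a torsion sheaf or satisfies $\Delta\ge0$. This follows from \cite[Lemma 6.18]{MS} and Bogomolov's inequality.

\subsection{}
Let $\pi\colon X\to X'$ contract a $(-1)$-curve $C$ to a point $p$. All functors are derived. Put $J=\OO_C(-1)$ and $R=\pi^*\OO_p$. There is a semi-orthogonal decomposition $\D(X)=\langle J,\pi^*\D(X')\rangle$ and a triangle
\begin{equation}\label{tri}
J[1]\longrightarrow R\longrightarrow\OO_C\longrightarrow J[2].
\end{equation}
Serre duality gives
\begin{equation}\label{hom}
\Hom^k(J,\pi^*E)=\Hom^{k+1}(\OO_p,E).
\end{equation}

\begin{lemma}\label{glue}
Suppose that $\OO_p$ is semistable of phase one for $\sigma'=(Z',\P')\in\Stab(X')$, and let $w\in\C$ satisfy $\Im w<0$.
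\begin{itemize}
\item[(a)] There is a unique $\sigma'*w\in\Stab(X)$ for which $\pi^*$ preserves charges and takes $\P'(\phi)$ into $\P(\phi)$, and $J$ is stable of phase $\Im w$ and charge $e^{\pi w}$. An object $E$ is $\sigma'$-stable if and only if $\pi^*E$ is stable.
\item[(b)] If $\theta<\Im w\le\theta+1<0$, then $\P((\theta,\theta+1])$ is the extension closure of $J$ and $\pi^*\P'((\theta,\theta+1])$.
\item[(c)] Every stability condition for which $R$ is semistable of phase one and $J$ is semistable of negative phase has the form $\sigma'*w$.
\end{itemize}
The same holds for the categories $\D_C$ and $\D_p$.
\end{lemma}

\begin{proof}
For $\theta$ as in (b), formula \eqref{hom} gives
\[
\Hom^{\le0}\big(J,\pi^*\P'((\theta,\theta+1])\big)=0.
\]
So the extension closure in (b) is a heart for which both projection functors are exact \cite[Lemma 2.1]{CP}. The vanishing holds for two values of $\theta$ at distance less than one. Under this hypothesis the two stability conditions glue \cite[Theorem 3.6]{CP}, and the result has the support property (see \cite[Proposition 2.11]{DV}). Nested hearts are equal, which gives uniqueness and (b). The statements about stability follow from the exactness of the projections.

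For (c), let $\psi<0$ be the phase of $J$ and put $\A=\P((\psi-1,\psi])$. By \eqref{tri} we have $\phi^-(\OO_C)>\psi+1$. Thus for $E\in\A$ and $k\ge1$,
\[
\Hom^k(E,J)=\Hom^{2-k}(\OO_C,E)^*=0.
\]
It follows that the kernel and cokernel of $E\to\Hom(E,J)^*\otimes J$ lie in $\pi^*\D(X')$. The cokernel $E'$ satisfies $\Hom(J,E')=\Hom^1(R,E')=0$, so it vanishes. Hence both projections are exact. The stability condition therefore restricts to $\pi^*\D(X')$, and uniqueness in (a) completes the proof.
\end{proof}

On the locus where $R$ is stable of charge $-1$, the bijection $\sigma'*w\mapsto(\sigma',w)$ is continuous and is a linear isomorphism on charges. It is therefore a homeomorphism.

\subsection{}
Let $F$ be a $(-1)$-curve or an ADE configuration, and consider the slice of $\Stab(\D_F)$ where $Z(\OO_x)=-1$. Let $M_F^0$ be the subset where all $\OO_x$ with $x\in F$ are stable of phase one. Its points have heart $\Coh(X)\cap\D_F$, and the charge identifies $M_F^0$ with the convex set where $\Im Z(\OO_C)>0$ for every curve $C\subset F$. Let $M_F$ be the component of the slice containing $M_F^0$, and let $\overline M{}_F^0$ be the closure of $M_F^0$.

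The duality $\mathbb D=\mathbf R\mathcal Hom(-,\OO_X)[2]$ acts on stability conditions by
\[
\P(\phi)\mapsto\mathbb D\P(2-\phi),\qquad Z\mapsto\overline{Z\circ\mathbb D}.
\]
It preserves $M_F^0$ and hence $M_F$.

\begin{lemma}\label{ade}
Let $F$ be of type ADE. The group generated by twists in the spherical objects corresponding to the vertices of the affine diagram acts on $M_F$, and the translates of $\overline M{}_F^0$ cover $M_F$. Moreover $\Stab_0(\D_F)\cong\C\times M_F$. This space is aspherical, and is contractible in type $A$.
\end{lemma}

\begin{proof}
By \cite[Theorem 1.3]{Br3}, the space $\Stab_0(\D_F)$ covers the quotient by the affine Weyl group of the set of charges vanishing on no affine root. The deck group is the product of the twist group and the group generated by $[2]$. These two factors are the images of the affine braid group and of the loop around $Z(\OO_x)=0$.

This component contains $M_F^0$. Indeed, it contains the stability conditions for which $\P(1)$ is the category of perverse sheaves supported on $F$, and these lie on the boundary of $M_F^0$.

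Thus $\Stab_0(\D_F)\cong\C\times M_F$, and $M_F$ covers the orbit space of the complexified affine arrangement, with the twist group as deck group. The chamber $\overline M{}_F^0$ maps onto the set of regular charges with all $\Im Z(\OO_C)\ge0$. This set meets every Weyl orbit, so the translates of the chamber cover $M_F$. The orbit space is aspherical by \cite{PS}, and $\Stab_0(\D_F)$ is simply connected in type $A$ by \cite{IUU}.
\end{proof}

For a $(-1)$-curve $C$, let $M_C^-$ be the subset of the slice where $R$ is stable of phase one and $J$ is stable of negative phase. Its image $M_C^+$ under $\mathbb D$ is the subset where $R$ is stable of phase one and $\OO_C$ is stable of phase greater than one.

\begin{lemma}\label{minusone}
The space $M_C$ is the union of $\overline M{}_C^0$ and the translates of $M_C^\pm$ by the line bundles $\OO_X(kC)$. It is contractible.
\end{lemma}

\begin{proof}
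Put $z=Z(J)$, so that $M_C^0$ is the upper half-plane. On its closure all $\OO_C(k)$ are semistable, so $z\notin\Z$ there. The perverse heart with simple objects $J[1]$ and $\OO_C$ gives a wall $0<z<1$, and the other walls are its translates. By \eqref{tri}, crossing this wall leads into $M_C^-\cap M_C^+$.

Lemma \ref{glue} identifies $M_C^-$ with the half-plane $\Im w<0$, where $z=e^{\pi w}$. By \eqref{tri}, the intersection $M_C^-\cap M_C^+$ is the strip $-1<\Im w<0$. A boundary point of $M_C^-$ has $\Im w=0$, and $z\ne1$ since $\OO_C$ is semistable there. It lies on the wall if $z<1$, and in $M_C^+$ if $z>1$. The boundary of $M_C^+$ is described dually.

On $M_C^-\cup M_C^+$, one of $J$ and $\OO_C$ is, up to shift, a stable factor of $\OO_x$ for $x\in C$. The support property therefore shows that the translates of this set form a locally finite family. So the union in the statement is open and closed. It is obtained from the upper half-plane by attaching a simply connected sheet along each interval $(k,k+1)$, and hence is contractible.
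\end{proof}

\section{The results}

From now on $\pi_1^{\mathrm{alg}}(X)$ is assumed to be infinite.

\subsection{}
Call $\sigma\in\Stab(X)$ \emph{\'etale} if $W\otimes\P(\phi)\subset\P(\phi)$ for all $\phi$ and all vector bundles $W$ which become trivial on a finite \'etale cover.

Let $f\colon\tilde X\to X$ be a connected Galois cover with finite group $G$. If $f_*\OO_{\tilde X}\otimes-$ preserves the slicing of $\sigma$, then by \cite[Corollary 2.2.2]{Po} the formulae
\[
\tilde\P(\phi)=\{E:f_*E\in\P(\phi)\},\qquad\tilde Z=Z\circ f_*
\]
define a stability condition $\tilde\sigma$ on $\tilde X$. It is $G$-invariant, has the support property with respect to $K_{\mathrm{num}}(X)$, and satisfies $f^*\P(\phi)\subset\tilde\P(\phi)$.

Conversely a $G$-invariant stability condition on $\tilde X$ descends to $X$, with an object $E$ being semistable precisely when $f^*E$ is \cite{Po,MMS}. We take the charge of the descent to be $\tilde Z\circ f^*/|G|$.

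\begin{lemma}\label{etale}
The \'etale stability conditions form a union of connected components which contains $\Stab^\dagger(X)$.
\end{lemma}

\begin{proof}
Fix $f$, and consider the set of $\sigma$ whose slicing is preserved by all bundles trivialised by $f$. It is closed by (S2). For $\sigma$ in this set, a small deformation of $Z$ lifts to a deformation of $\tilde\sigma$. This deformation is $G$-invariant by (S1), so it descends. Hence the set is also open.

If $H$ is ample and $\alpha>\Phi_0$, the corresponding geometric stability condition is the descent of the one with parameters $(f^*H,f^*B,|G|\alpha,|G|\beta)$, because $f^*$ preserves slope-semistability. So the set contains $\Stab^\dagger(X)$. Now intersect over all $f$.
\end{proof}

\begin{prop}\label{key}
Let $\sigma$ be \'etale, and let $E$ be supported on a point or on a simply connected curve. Then no stable factor of $E$ has support $X$.
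\end{prop}

\begin{proof}
Suppose that $A$ is such a factor, of phase $\phi$. Let $\rho$ be the sum of the ranks of its cohomology sheaves, and take a cover $f$ as above.

The cover splits over the point or curve in question. So $f^*E=\bigoplus_{g\in G}g^*\tilde E$ for an object $\tilde E$ with $f_*\tilde E\cong E$. Since $f_*$ preserves Harder--Narasimhan filtrations and charges, $m_{\tilde\sigma}(\tilde E)=m_\sigma(E)$.

Choose a simple subobject $\tilde A\subset f^*A$ in $\tilde\P(\phi)$. The sum of its $G$-translates is an invariant subobject, so it descends to a nonzero subobject of $A$. Since $A$ is simple, this sum is the whole of $f^*A$. Thus $f^*A$ is a direct sum of some number $k$ of translates of $\tilde A$. The surface $\tilde X$ is irreducible, so all these translates have support $\tilde X$, and therefore $k\le\rho$.

Now $\tilde A$ is a stable factor of some $g^*\tilde E$. It follows that
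\[
|G|\cdot|Z(A)|=|\tilde Z(f^*A)|=k\,|\tilde Z(\tilde A)|\le\rho\cdot m_\sigma(E).
\]
This bounds $|G|$, contrary to our assumption on $\pi_1^{\mathrm{alg}}(X)$.
\end{proof}

\begin{prop}\label{wall}
Let $\sigma$ be \'etale, and suppose that all skyscraper sheaves are semistable of phase one and charge $-1$. Then $\OO_x$ is stable for every point $x$ lying on no smooth rational curve.
\end{prop}

\begin{proof}
Let $\A\subset\P(1)$ be the extension closure of the stable factors of all skyscrapers. It is a Serre subcategory of $\P((0,1])$, so it is the heart of a bounded t-structure on a thick subcategory $\T\subset\D(X)$. By Proposition \ref{key}, objects of $\A$ are supported in dimension at most one. They have no $\Hom^k$ to skyscrapers for $k\notin[0,2]$, so their cohomology sheaves lie in degrees $-1$ and $0$.

The category $\T$ contains all objects with finite support. For $A\in\A$, a general section of a very ample bundle $\OO_X(1)$ gives maps $A(-1)\to A\to A(1)$ whose cones have finite support. So $\T$ is closed under twisting by $\OO_X(\pm1)$, and is a thick tensor ideal. Such ideals are determined by their supports \cite{Th}. Thus if $\Gamma$ is an integral curve in the support of an object of $\A$, every coherent sheaf on $\Gamma$ lies in $\T$. On these sheaves
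\[
Z=-\chi+b\rk_\Gamma
\]
for some real number $b$.

We claim that a slope-semistable torsion-free sheaf $V$ on $\Gamma$ is $\sigma$-semistable. The bound on cohomology sheaves above shows that the Harder--Narasimhan filtration of $V$ is an exact sequence of sheaves
\[
0\longrightarrow V_1\longrightarrow V\longrightarrow V_0\longrightarrow0,
\qquad V_1\in\A,\quad V_0\in\A[-1].
\]
If both terms were nonzero, then $V_1$ would have slope greater than $b$ and $V_0$ would have slope less than $b$. This is impossible, which proves the claim.

Suppose that $\Gamma$ is not a smooth rational curve. Then there is a finite birational map $\Gamma'\to\Gamma$, where $\Gamma'$ is either smooth of positive genus or a nodal or cuspidal cubic. The curve $\Gamma'$ carries semistable sheaves of every rational slope; see \cite{BK} for the singular cases. Their pushforwards are semistable, since saturated subsheaves are determined at the generic point. Letting the slope tend to $b$ contradicts the support property.

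Finally, let $x$ lie on no smooth rational curve, and let $A\subset\OO_x$ be a stable subobject in $\P(1)$. The support of $A$ is connected and contains $x$, and all curves in it are smooth and rational. So it is $\{x\}$. Then $Z(A)$ is a negative integer, and hence $A=\OO_x$.
\end{proof}

\subsection{}
Assume now the hypotheses of Theorem \ref{second}. Put
\[
F=\bigcup_jF_j,\qquad M=\prod_jM_{F_j},\qquad \overline M{}^0=\prod_j\overline M{}^0_{F_j}.
\]

\begin{lemma}\label{restrict}
Let $\sigma$ be \'etale, with $\OO_x$ stable of phase one for all $x\notin F$. Then the stable factors of any object $E\in\D_{F_j}$ lie in $\D_{F_j}$.
\end{lemma}

\begin{proof}
Let $A$ be a stable factor, shifted to have phase in $(0,1]$. For $x\notin F$, either $A=\OO_x$ or $\Hom^k(A,\OO_x)=0$ for $k\ne0,1$. The support of $A$ is not $X$ by Proposition \ref{key}, so $A$ restricts to a sheaf on $X\setminus F$. The cohomology sheaves of $E|_{X\setminus F}=0$ are iterated extensions of these sheaves, which must therefore vanish. The result follows because the categories $\D_{F_i}$ are mutually orthogonal.
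\end{proof}

Such a stability condition thus restricts to each $\D_{F_j}$. Let $U$ be the set of those for which $Z(\OO_x)=-1$ and all the restrictions lie in the spaces $M_{F_j}$. By (S2) and Lemma \ref{etale}, it is open in the slice $Z(\OO_x)=-1$. It contains the normalised geometric stability conditions. The restriction map
\[
r\colon U\longrightarrow M
\]
is a submersion, because the curves in $F$ are numerically independent. Our aim is to show that its fibres are contractible.

The curve $F$ contracts to a finite set on a projective surface. Pulling back a sufficiently ample divisor gives a divisor $L$ such that $L$ and $L-K_X$ are base point free, and $L$ has degree zero exactly on the curves in $F$.

The next lemma is a Bogomolov inequality whose constant stays bounded as the curves in $F$ shrink. Its proof combines the usual wall-crossing induction \cite[Section 6]{MS} with reflections in spherical classes, as in \cite{BM}.

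\begin{lemma}\label{bog}
Let $\sigma$ be normalised and geometric, with $\alpha>\Phi_0$ and with $H-\epsilon L$ nef for some $\epsilon>0$. Then every stable object $E\notin\D_F$ satisfies
\[
Q(E):=\Delta(E)+3\epsilon^{-2}(\Im Z(E))^2\ge0.
\]
\end{lemma}

\begin{proof}
By openness of stability we may assume that $H$ and $\beta$ are rational. Stable objects of phase one satisfy $\Delta\ge0$. We prove the inequality for all $E\notin\D_F$ which have only scalar endomorphisms and are semistable of phase $\phi\in(0,1)$ for some $\alpha>\Phi_0$. The proof is by induction on the discrete quantity $\Im Z(E)$.

Suppose first that $E$ is stable for all larger values of $\alpha$. We need only treat the case when $E$ is a pure one-dimensional sheaf. Put $n=L\cdot c_1(E)\ge1$. A general section of $L-K_X$ embeds $E(K_X)$ in $E(L)$. The restriction of $E$ to a general member of $|L|$ has length $n$, so $\dim\Hom(E,E(L))\le1+n^2$. Hence
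\[
-\Delta(E)=\chi(E,E)\le2+n^2\le3n^2\le3\epsilon^{-2}(\Im Z(E))^2.
\]

Otherwise, after increasing $\alpha$, we may assume that $E$ is strictly semistable. Write its class as $v=u+s$, where $s$ is the sum of the classes of the stable factors lying in $\D_F$. The other factors satisfy $Q\ge0$ by induction. Their charges lie on one ray and $Q$ is negative definite on $\ker Z$, so $Q(u)\ge0$. Passing to bilinear forms,
\[
Q(v)=Q(u)+Q(v+u,s)\ge\Delta(v+u,s).
\]
It is thus enough to show that $\Delta(v+u,S)\ge0$ for each stable factor $S\in\D_F$. Such a factor is a simple one-dimensional sheaf. At least one of $\Hom(S,E)$ and $\Hom(E,S)$ vanishes, since $E$ has only scalar endomorphisms.

Suppose that $S$ lies on an ADE configuration. Then $S$ is spherical and $\Delta(-,S)=-\chi(S,-)$. Serre duality gives $\chi(S,u)\le0$, so we are done unless $\chi(S,E)>0$. In that case apply the twist in $S$ if $\Hom(E,S)=0$, and its inverse otherwise. Since $S$ is simple in $\P(\phi)$, the resulting object $E'$ lies in $\P(\phi)$. Its class is $v-\chi(S,E)[S]$, so it has the same discriminant as $E$ and smaller $\Im Z$. Induction then gives $Q(E)\ge Q(E')\ge0$ directly.

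Suppose instead that $S=\OO_C(k)$ for a $(-1)$-curve $C$. By Lemma \ref{restrict}, the sheaves $S(K_X)$ and $S(-K_X)$ are stable, of phases less than and greater than $\phi$ respectively. So $\Hom^{\ge2}$ vanishes in both directions between $S$ and objects of $\P(\phi)$. Therefore $\chi(S,u)$ and $\chi(u,S)$ are non-positive, and so is at least one of $\chi(S,v)$ and $\chi(v,S)$. Since $u$ and $v$ have the same rank, Riemann--Roch gives
\[
\Delta(v+u,S)=-\chi(v,S)-\chi(S,u)=-\chi(S,v)-\chi(u,S).
\]
This is non-negative, as required.
\end{proof}

Let $N$ be the convex set of classes $H$ such that $H-\epsilon L$ is nef for some $\epsilon>0$. The class $L$ is the sum of an ample class and an effective $\mathbb Q$-divisor supported on $F$. It follows that near any point of $N$ the ample cone is cut out by the inequalities $H\cdot C>0$ for $C\subset F$.

Call a charge with $H\in N$ \emph{admissible} if all nearby charges satisfying these inequalities lie in the set \eqref{geo}. Admissibility is an open condition on such charges. It holds when $\alpha>\Phi_0$, and it is preserved by increasing $\alpha$.

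\begin{prop}\label{fibre}
For $\tau\in\overline M{}^0$, the charge identifies $r^{-1}(\tau)$ with the set of admissible charges extending those of $\tau$. In particular $r^{-1}(\tau)$ is non-empty and contractible.
\end{prop}

\begin{proof}
Extending the charges of $\tau$ means prescribing the numbers $B\cdot C$ and $H\cdot C\ge0$ for $C\subset F$. The triples $(H,B,\beta)$ with these values and with $H\in N$ form a convex set. It is non-empty, as one sees by adding a large multiple of $L$ to $H$. Over each triple the admissible values of $\alpha$ form an interval containing $(\Phi_0,\infty)$. So the second assertion follows from the first.

Fix an ample class $H_0$, and for any charge $Z$ put $Z_t=Z+itH_0\cdot c_1$.

Let $\sigma\in r^{-1}(\tau)$ have charge $Z$. A nearby point of $U$ with $H\cdot C>0$ for all $C\subset F$ restricts into $\prod M_{F_j}^0$, and so is geometric by Lemma \ref{restrict}. Thus $H-\epsilon L+tH_0$ is ample for small $\epsilon,t>0$, which gives $H\in N$, and $Z$ is admissible. Moreover $\sigma$ is the limit as $t\to0^+$ of the geometric stability conditions with charges $Z_t$. So it is determined by $Z$.

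Conversely let $Z$ be an admissible extension. There is a $\delta>0$ such that $Z_t+(a+\zeta)\rk$ lies in the set \eqref{geo} whenever
\[
0<t<\delta,\qquad a\ge0,\qquad \zeta\in\C,\quad|\zeta|<\delta.
\]
Let $\sigma_{t,a}$ be the geometric stability condition with charge $Z_{t,a}=Z_t+a\rk$. We claim that the $\sigma_{t,0}$ have a common support constant as $t\to0$.

Fix $a_1\ge0$ with $\alpha+a_1>\Phi_0(H,B,\beta)$, so that $\Delta$ is negative definite on $\ker Z_{0,a_1}$. Lemma \ref{bog} and compactness of the unit sphere give a common support constant for those $\sigma_{t,a_1}$-stable objects which are not in $\D_F$. The same holds for the stable objects in $\D_F$, since $r(\sigma_{t,a_1})\to\tau$.

Next, every $\sigma_{t,a}$-semistable object $E$ satisfies
\[
|\rk(E)|\le\delta^{-1}|Z_{t,a}(E)|.
\]
For otherwise $\zeta=-Z_{t,a}(E)/\rk(E)$ has modulus less than $\delta$. By (S3), the object $E$ would then remain semistable along the segment from $Z_{t,a}$ to $Z_{t,a}+\zeta\rk$, at the end of which its charge is zero.

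We can therefore pass from $a=a_1$ to $a=0$ by applying (S1) a number of times which is independent of $t$. This proves the claim.

By (S1), the $\sigma_{t,0}$ converge to a stability condition $\sigma$ with charge $Z$. It is \'etale, and all skyscrapers are semistable. Proposition \ref{wall} shows that $\OO_x$ is stable for $x\notin F$. By continuity $\sigma$ restricts to $\tau$, so $\sigma\in r^{-1}(\tau)$.
\end{proof}

\begin{prop}\label{all}
Every fibre of $r$ is non-empty and contractible, and $U$ is closed in $\Stab(X)$.
\end{prop}

\begin{proof}
The twists of Lemma \ref{ade}, tensor product with $\OO_X(kC)$ for a $(-1)$-curve $C$, and the duality $\mathbb D$ all preserve the \'etale condition. For the twists this holds because a bundle with finite monodromy is trivial on the formal neighbourhood of $F_j$, so tensoring with it commutes with the twist. These operations fix $\OO_x$ for $x\notin F$, and hence act compatibly on $U$ and $M$.

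By Lemmas \ref{ade} and \ref{minusone}, they take any $\tau\in M$ to a point of one of two kinds:
\begin{itemize}
\item[(i)] $\tau\in\overline M{}^0$;
\item[(ii)] the coordinate of $\tau$ at some $(-1)$-curve $C$ is a point $w\in M_C^-$.
\end{itemize}

We use induction on the number of $(-1)$-curves. In case (ii), let $\pi\colon X\to X'$ contract $C$ to $p$. No smooth rational curve passes through $p$, since its strict transform would meet $C$. So $X'$ satisfies the hypotheses of Theorem \ref{second}, and we write $r'\colon U'\to M'$ for its restriction map.

A glued stability condition $\sigma'*w$, with $\OO_p$ stable of charge $-1$, is \'etale if and only if $\sigma'$ is. One direction is immediate by restriction. For the other, suppose that $\sigma'$ is \'etale. When $\Im w<-1$, Lemma \ref{glue}(b) describes all the hearts $\P((\theta,\theta+1])$ up to shift, and shows that they are preserved by bundles with finite monodromy. Lemma \ref{etale} then gives the result for every $w$.

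Lemma \ref{glue} now identifies $r^{-1}(\tau)$ in case (ii) with a fibre of $r'$. Together with Proposition \ref{fibre} in case (i), this proves the first assertion.

Suppose finally that $\sigma_n\in U$ converge to $\sigma\in\Stab(X)$. The sequence $r(\sigma_n)$ is Cauchy and has a common support constant, so by (S1) it converges to some $\tau\in M$. By (S2), all $\tau$-semistable objects are $\sigma$-semistable of the same phase. We may again assume that (i) or (ii) holds.

In case (i) all skyscrapers are $\sigma$-semistable, and Proposition \ref{wall} gives $\sigma\in U$. In case (ii), Lemma \ref{glue}(c) gives $\sigma=\sigma'*w$, where $\sigma'$ is a limit of points of $U'$. By induction $\sigma'\in U'$, and so $\sigma\in U$.
\end{proof}

\subsection{}
It remains to deduce the statements made in the introduction.

\begin{proof}[Proof of Theorem \ref{first}]
The geometric stability conditions form an open set by (S2). This set is also closed, by Lemma \ref{etale} and Proposition \ref{wall}. It is contractible by \cite{Re}, or directly from \eqref{geo}. It is therefore the whole of $\Stab^\dagger(X)$.
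\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
By Proposition \ref{all}, the map $r\colon U\to M$ is a surjective submersion with contractible fibres. Such a map is a Serre fibration \cite{Me}, so $r$ is a homotopy equivalence. In particular $U$ is connected.

The set $U$ is open and closed in the slice $Z(\OO_x)=-1$. Also $Z(\OO_x)$ cannot vanish on the closure of the orbit $\C\cdot U$, because general skyscrapers remain semistable there. So this orbit is a connected component, and
\[
\Stab^\dagger(X)=\C\cdot U\cong\C\times U\simeq\prod_jM_{F_j}.
\]
The remaining assertions follow from Lemmas \ref{ade} and \ref{minusone}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{third}]
A compact free quotient of the ball or the bidisc contains no rational curve. Its fundamental group is infinite, finitely generated and linear, so it has infinite profinite completion by Malcev's theorem.

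Blowing up does not change the fundamental group, and the only rational curves on $X$ are the disjoint exceptional curves. Theorem \ref{second} now applies, with an empty product.
\end{proof}

\end{document}
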